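\documentclass[preprint,12pt,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TA}{T_{\text{A}}}

\begin{document}
\title{Slow Cooling of an Interacting System: Residual Entropy, Energy Gap and
the Asymptotic Exactness of the Calorimetric Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To find out how much of a residual entropy is captured by calorimetry, we solve
the slow-cooling problem for a macroscopic interacting system. The second law
gives only the inequality $S_{\text{R}}\geq S_{\text{expt}}(0)$ [Gujrati,
arXiv:1101.0429], which says neither whether the two sides are positive nor how
far apart they are. We consider the random-field Ising model with heat-bath
dynamics, in two dimensions at any strength of Gaussian disorder and in every
dimension at strong disorder. The system is cooled to absolute zero at rate $r$.
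We prove that as $r\rightarrow0$, uniformly in the size of the sample, the
residual entropy per site is asymptotic to $\pi^{2}\nu_{1}/[6\ln(1/r)]$ and the
energy gap per site to $\pi^{2}\nu_{2}/[12\ln^{2}(1/r)]$. Here $\nu_{1}$ and
$\nu_{2}$ are finite, positive moments of a distribution of barriers defined from
the ground state. The irreversible entropy generation is of smaller order, so
that the calorimetric entropy, extrapolated to absolute zero, equals the residual
entropy to leading order. We also obtain the entropy throughout the freezing
range and find no entropy reduction on confinement. The estimate based on a
single fictive temperature is too large by a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Irreversibility and the Calorimetric Entropy}

When a system of fixed volume is cooled by a medium at temperature $T$, its
entropy changes by $dS=d_{\text{e}}S+d_{\text{i}}S$. A calorimeter records
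$d_{\text{e}}S=dE/T$, but not the irreversible part $d_{\text{i}}S\geq0$. (We set
$k_{\text{B}}=1$.) If the process starts from equilibrium at a temperature $\TA$,
the second law gives
\begin{equation}
S(T)\geq S_{\text{expt}}(T)\equiv S_{\text{eq}}(\TA)-\int_{T}^{\TA}
\frac{dE}{dT'}\frac{dT'}{T'}. \label{Clausius}
\end{equation}
Gujrati \cite{Guj-III} concluded that the \emph{residual entropy} obeys
\begin{equation}
S_{\text{R}}\equiv S(0)\geq S_{\text{expt}}(0), \label{Bound}
\end{equation}
so that a positive calorimetric value forces a positive residual entropy. The
same work ties $S_{\text{R}}$ to the \emph{energy gap} between the glass and the
lowest state. It also argues, against the proposal of an entropy reduction
\cite{Mauro}, that $S$ remains continuous when the system becomes confined to a
component of its phase space. The inequality was later stated in strict form,
with $S_{\text{expt}}(0)$ understood as an extrapolated value \cite{Guj-later}.
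Lower bounds from cooling and upper bounds from heating go back to Bestul and
Chang \cite{Bestul}, and were obtained for the statistical entropy by Langer,
Sethna and Grannan \cite{LSG}.

These results are general, and they leave two questions open for any given
system.
\begin{enumerate}
\item Is $S_{\text{R}}$ positive and extensive, and what is its value?
\item Is the error $S_{\text{R}}-S_{\text{expt}}(0)$ small \emph{compared with}
$S_{\text{R}}$?
\end{enumerate}
Measurements indicate an error of at most a few percent \cite{Jackle,Johari}. The
error has also been evaluated by assigning a fictive temperature to the glass
\cite{Jabraoui}.

\subsection{Residual Entropy and Energy Gap after Slow Cooling}

The residual entropy has been calculated for \emph{independent} two-level systems
\cite{LDS,Brey}. Huse and Fisher \cite{HF} argued heuristically that a disordered
system cooled in a time $\tau$ retains an energy of order $(\ln\tau)^{-\zeta}$,
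with $\zeta=2$ when two-level systems \cite{AHV} dominate. Simulations of the
random-field Ising model in one and two dimensions give $\zeta$ between $2$ and
$3$ \cite{Sarjala}. In the random-field chain, the two-level excitations have been
characterized in equilibrium \cite{Monthus}.

The rigorous theory of annealing \cite{Hajek,HS,Catoni} treats a fixed finite set
of states, and its estimates are not uniform in the volume. The rigorous results
on the relaxation of large random-field systems in Ref.~\cite{EEGP} are at fixed
temperature. We know of no earlier proof of the asymptotic value of
$S_{\text{R}}$, or of the accuracy of Eq.~(\ref{Bound}), for an interacting system
in two or more dimensions.

\subsection{Goal and Outline}

We answer both questions for the random-field Ising model. The two-level picture
is that of Refs.~\cite{HF,AHV}; what is new is that it is derived from the
microscopic dynamics, together with its constants and with a control of the
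irreversibility. Let $r$ be the cooling rate and
\[
\ell\equiv\ln(1/r).
\]
Let $s$ and $s_{\text{expt}}$ be the entropies per site, and $e$ the energy per
site above the ground state. We construct a finite measure $\nu$ on barrier
heights $B\geq0$, and write $\nu[\varphi]$ for the integral of $\varphi(B)$. As
$r\rightarrow0$ with $\ell T\rightarrow\theta\in[0,\infty)$, we prove that
\begin{equation}
\ell\,s(T)\rightarrow\frac{\pi^{2}}{6}\,\nu[\theta_{\ast}],\qquad
\ell^{2}e(T)\rightarrow\frac{\pi^{2}}{12}\,\nu[\theta_{\ast}^{2}],\qquad
\theta_{\ast}\equiv\max(\theta,B), \label{Main1}
\end{equation}
and that, for every $\theta>0$,
\begin{equation}
\ell\,[s(T)-s_{\text{expt}}(T)]\rightarrow0. \label{Main2}
\end{equation}
Moreover $0<\nu[B]<\infty$. For this system, the bound in Eq.~(\ref{Bound}) is
thus replaced by an asymptotic equality between two explicit, positive quantities.

The model and the known results that we need are collected in Sect.~\ref{S_Model}.
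The measure $\nu$ is constructed in Sect.~\ref{S_Droplets}. The cooling of a finite
cube is studied in Sect.~\ref{S_Cube}. The entropy of the whole sample is found in
Sect.~\ref{S_Entropy}, and its energy and irreversibility in
Sect.~\ref{S_Irreversibility}. Consequences are drawn in
Sect.~\ref{S_Consequences}, and the conclusions follow.

\section{The System and Useful Results\label{S_Model}}

\subsection{Model and cooling process}

The sample is a periodic cube of side $n$ in $d$ dimensions. It has $N=n^{d}$
spins $\sigma_{x}=\pm1$ and the energy
\[
H(\sigma)=-J\sum_{\langle xy\rangle}\sigma_{x}\sigma_{y}-\sum_{x}h_{x}\sigma_{x},
\qquad J>0,
\]
where the first sum is over nearest neighbors. The fields $h_{x}$ are independent.
Their common density $\rho$ is continuous, positive and bounded, and has a finite
mean. We put $\rho_{0}=\sup\rho$. The symbols $\PP$ and $\EE$ refer to the fields,
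and $P$ to the thermal noise at given fields. The Gibbs distribution at
$\beta=1/T$ is $\mu=e^{-\beta H}/Z(\beta)$.

Each site carries a Poisson clock of rate one, and each ring carries an
independent mark, uniform on $[0,1]$. At a ring, $\sigma_{x}$ is set to $+1$ if the
mark is smaller than
\[
\phi\Big(\beta\Big[h_{x}+J\sum_{y\sim x}\sigma_{y}\Big]\Big),\qquad
\phi(z)\equiv\frac{1}{1+e^{-2z}},
\]
and to $-1$ otherwise. The sample is in equilibrium at $\TA$ for $t\leq0$.
Afterwards $T(t)=\TA-rt$, until absolute zero is reached.

Let $p$ be the distribution of $\sigma$ at given fields when the temperature has
fallen to $T$, and let $S=-\sum p\ln p$. We define
\[
s(T)=N^{-1}\EE S,\qquad e(T)=N^{-1}\EE[\langle H\rangle-\min H].
\]
The same expressions with $\mu$ in place of $p$ give $s_{\text{eq}}$ and
$e_{\text{eq}}$, and Eq.~(\ref{Clausius}) defines $s_{\text{expt}}$. The entropy of
the fields themselves is not counted. The ground state is almost surely unique, so
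$s_{\text{eq}}(0)=0$.

All limits are taken as $r\rightarrow0$ at fixed $d,J,\rho,\TA$, with an
\emph{arbitrary} choice of the side $n\geq\ell$. They are therefore uniform in $n$,
and they hold if the thermodynamic limit is taken first.

\subsection{Entropy generation and dissipation}

With $f=p/\mu$, the master equation gives the standard relations
\begin{align}
\frac{d_{\text{i}}S}{dt}&=\sum_{\{\sigma,\sigma'\}}
\frac{\mu(\sigma)\mu(\sigma')}{\mu(\sigma)+\mu(\sigma')}
[f(\sigma)-f(\sigma')]\ln\frac{f(\sigma)}{f(\sigma')}\geq0,\label{Generation}\\
\frac{d}{dt}[\langle H\rangle-TS]&=rS-T\frac{d_{\text{i}}S}{dt}. \label{Balance}
\end{align}
The sum is over pairs of configurations that differ by one flip. Let
$\Phi(T)=N^{-1}\EE\int T'\,d_{\text{i}}S\geq0$ be the free energy dissipated per
site between $\TA$ and $T$. Since $T'\geq T$ in this integral,
\begin{equation}
0\leq s(T)-s_{\text{expt}}(T)\leq\Phi(T)/T. \label{Error}
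\end{equation}
We integrate Eq.~(\ref{Balance}) and use
$e_{\text{eq}}(T)-Ts_{\text{eq}}(T)=-\int_{0}^{T}s_{\text{eq}}\,dT'$ at $T=\TA$.
This gives the identity
\begin{equation}
e(T)+\Phi(T)=Ts(T)-\int_{0}^{T}s_{\text{eq}}\,dT'
+\int_{T}^{\TA}(s-s_{\text{eq}})\,dT'. \label{Area}
\end{equation}

\subsection{Decay of the boundary influence}

Let $\Lambda_{L}=[-L,L]^{d}$. We denote by $\langle\cdot\rangle_{L}^{\pm}$ the
Gibbs average in $\Lambda_{L}$ when all outside spins are held at $\pm1$. At $T=0$
it refers to the ground state. Put
$\Delta_{L}=\frac12(\langle\sigma_{0}\rangle_{L}^{+}
-\langle\sigma_{0}\rangle_{L}^{-})$. Our only hypothesis is that, for some
constants $C,c>0$,
\begin{equation}
\EE\Delta_{L}\leq Ce^{-cL}\quad\text{for all }L\text{ and all }0\leq T\leq\TA.
\label{Decay}
\end{equation}
It is known to hold in the following cases.
\begin{enumerate}
\item $d=2$ with Gaussian fields of \emph{any} positive variance, for any $J$ and
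$\TA$. This is Theorem 1.1 of Aizenman, Harel and Peled \cite{AHP}, whose constants
do not depend on $T$; see also Ding and Xia \cite{DX}. The theorem is stated for
balls in the graph distance. It applies to cubes because $\Delta_{L}$ decreases
when the domain is enlarged.
\item Any $d$, when $4d(2d-1)J\rho_{0}<1$. By the theorem of van den Berg and Maes
\cite{BM}, $\Delta_{L}$ is at most the probability of an open path from the origin
to the boundary, when each site is open independently with probability
$\phi(\beta[h_{x}+2dJ])-\phi(\beta[h_{x}-2dJ])$. The mean of this probability is at
most $4dJ\rho_{0}$. Counting self-avoiding paths gives Eq.~(\ref{Decay}), and
$T=0$ follows as a limit.
\end{enumerate}

\subsection{Comparison with a cube}

The update rule preserves the sitewise order of configurations. We exploit this in
the usual way \cite{MO}. For a cube $\Lambda$ in the sample, let $\sigma^{\pm}$ be
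the processes in $\Lambda$ that use the same clocks and marks as $\sigma$, have all
outside spins held at $\pm1$, and start from all $\pm1$ at $t=-1/r$. Then, at all
later times,
\begin{equation}
\sigma^{-}\leq\sigma\leq\sigma^{+}\quad\text{in }\Lambda. \label{Sandwich}
\end{equation}
A tilde will denote the corresponding \emph{stationary} process at a constant
temperature, driven by the same clocks and marks from the infinite past. The
processes $\widetilde{\sigma}^{-},\widetilde{\sigma},\widetilde{\sigma}^{+}$ also
obey Eq.~(\ref{Sandwich}). So do the three ground states, since a ground state
increases with the values of the spins that are held fixed.

\section{Droplets and Their Barriers\label{S_Droplets}}

\subsection{The droplet at a site}

We regard the fields of the sample as part of an infinite array, and write $h'$ for
all of them except $h_{0}$. Almost surely,
\begin{equation}
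\text{no nonempty finite sum }\textstyle\sum\pm h_{x}
\text{ over distinct sites }x\neq0\text{ lies in }J\mathbb{Z}. \label{Generic}
\end{equation}
We assume this throughout. It makes all the minimizers below unique.

In $\Lambda_{L}$ with boundary $\pm$, let $a^{\pm}$ be the configuration of lowest
energy with $\sigma_{0}=-1$, and $b^{\pm}$ the one with $\sigma_{0}=+1$. All four
lie between $a^{-}$ and $b^{+}$. Consider the connected component of the origin in
the set where $a^{-}\neq b^{+}$. Let $R$ be the smallest $L\geq1$ for which this
component lies in $\Lambda_{L-1}$. The component for $L=R$ is the \emph{droplet}
$D$. We put $M=|\Lambda_{R}|$. These quantities depend on $h'$ only.

Suppose $R>L\geq2$. Then the component contains a site $x$ with
$|x|_{\infty}=k=\lfloor L/2\rfloor$. The cube of radius $k-1$ around $x$ lies in
$\Lambda_{L}$ and avoids the origin. Its ground states with the two extreme
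boundaries must therefore differ at $x$. By Eq.~(\ref{Decay}) at $T=0$,
\begin{equation}
\PP(R>L)\leq(2L+1)^{d}Ce^{-c(k-1)}. \label{Tail}
\end{equation}
In particular, all moments of $M$ are finite.

Now take $L=R$. On the set $\partial D$ of outer neighbors of $D$, all four
configurations take the same values $\xi_{y}$. Hence $a^{+}$ and $a^{-}$ solve the
same minimization problem in $D$, and both equal $-1$ there. Similarly, $b^{+}$ and
$b^{-}$ both equal $+1$ in $D$. Outside $D\cup\partial D$, the configurations $a$
and $b$ with the same boundary solve the same problem and coincide. Thus, for either
boundary, $b$ is obtained from $a$ by flipping $D$, and
\begin{equation}
H(a)-H(b)=2\sum_{x\in D}h_{x}+2J\sum_{x\in D,\;y\in\partial D,\;x\sim y}\xi_{y}
\equiv2(h_{0}-u). \label{Splitting}
\end{equation}
The \emph{threshold} $u$ depends on $h'$ only and is the same for both boundaries.

\subsection{The barrier}

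At $h_{0}=u$, the configurations $a$ and $b$ are the only ground states in
$\Lambda_{R}$. The \emph{barrier} $B$ is the least possible value of the highest
energy, measured from $H(a)$, along a sequence of single flips from $a$ to $b$.

It is important that $B$ does not depend on the boundary. Since $J>0$,
\[
H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')\leq H(\sigma)+H(\sigma'),
\]
where $\vee$ and $\wedge$ are the sitewise maximum and minimum. As $a$ and $b$ are
ground states, the map $\sigma\mapsto(\sigma\vee a)\wedge b$ does not raise the
energy. It turns any path from $a$ to $b$ into one that flips only spins in $D$. The
energies along such a path are the same for both boundaries, which proves the claim.

Clearly, $B=0$ if $|D|=1$ and $B>0$ otherwise. The costs of flipping a subset of
$D$ and of flipping its complement in $D$, both starting from $a$, are non-negative.
They add up to $4J$ times the number of bonds between the two sets. Hence
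$B\leq4dJ|D|$.

\subsection{The density of droplets}

We define
\begin{equation}
\nu[\varphi]\equiv\EE\left[\frac{\rho(u)}{|D|}\,\varphi(B)\right],\qquad
\nu_{k}\equiv\nu[B^{k}]. \label{Nu}
\end{equation}
The factor $1/|D|$ prevents a droplet from being counted once for each of its
sites. All $\nu_{k}$ are finite by Eq.~(\ref{Tail}).

A spin with $|h_{x}|>2dJ$ follows its field in $a^{\pm}$ and $b^{\pm}$. If all
neighbors of the origin are pinned in this way, then $B=0$. Suppose instead that all
outer neighbors of a bond $\{0,y\}$ are pinned. Let $\gamma$ be $h_{y}$ plus the
field that the pinned spins exert on $y$. If $|\gamma|<J$, then $D=\{0,y\}$ and
$B=2(J-|\gamma|)>0$. Both events have positive probability. Together with the
Cauchy--Schwarz inequality, this gives
\begin{equation}
0<\nu_{1}<\sqrt{\nu_{0}\nu_{2}}<\infty. \label{Moments}
\end{equation}

For centered Gaussian fields with $J\rho_{0}$ small, $\nu_{1}$ is easily evaluated.
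We have $|u|\leq2dJ$, and every site of $D$ other than the origin has
$|h_{x}|\leq2dJ$. The number of connected sets through the origin grows only
exponentially with their size. Droplets of three or more sites, and pairs with an
unpinned neighbor, therefore contribute $O(J^{3}\rho_{0}^{3})$. For the remaining
pairs, we integrate over $\gamma$ and sum over the $2d$ choices of $y$ to find
\begin{equation}
\nu_{1}=2d(J\rho_{0})^{2}+O(J^{3}\rho_{0}^{3}). \label{Strong}
\end{equation}

\section{Cooling of a Finite Cube\label{S_Cube}}

In this section, $p_{t}$ is the distribution of either process $\sigma^{\pm}$ in a
cube of $M$ sites, and $H$ is the energy of that cube.

\subsection{Two consequences of monotone cooling}

Fix a time $t_{1}$ with $\beta_{1}=\beta(t_{1})<\infty$, and allow any distribution
at that time. Condition on the times and sites of the later rings. The evolution is
then a finite sequence of updates at non-decreasing values $\beta\geq\beta_{1}$. An
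update at $x$ replaces $p/\mu$ by its $\mu$-average over $\sigma_{x}$.

Suppose first that $p_{t_{1}}\leq e^{-\beta_{1}(H-E_{1})}$ for some constant
$E_{1}$, and put $w=p\,e^{\beta_{1}(H-E_{1})}$. For an update at $\beta$, let
$\alpha=\beta/(\beta-\beta_{1})\in(1,\infty]$. Since
$\beta(\alpha-1)=\beta_{1}\alpha$, the norm
$\|w\|_{\alpha}=(\sum w^{\alpha})^{1/\alpha}$ is a constant multiple of the norm of
$p/\mu$ in $L^{\alpha}(\mu)$. By Jensen's inequality, the update does not increase
it. From one update to the next, $\alpha$ falls to some $\alpha'$, and H\"older's
inequality gives
\[
\|w\|_{\alpha'}\leq2^{M(1/\alpha'-1/\alpha)}\|w\|_{\alpha}.
\]
Initially $\|w\|_{\infty}\leq1$. The exponents telescope, so $\|w\|_{1}\leq2^{M}$
at every later time. Markov's inequality turns this into a bound on the energy.

Suppose next that $\min H=0$ and $p_{t_{1}}=e^{-\beta_{1}H}/Z(\beta_{1})$. An update
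at $\beta$ preserves inequalities and leaves $e^{-\beta H}$ unchanged, and
$e^{-\beta H}$ decreases as $\beta$ grows. The bound
$p\geq e^{-\beta H}/Z(\beta_{1})$ therefore persists. A lower bound of this kind is
familiar from the theory of annealing \cite{Catoni}. We have obtained:

\begin{theorem}
\label{T_Cooling}Let $t\geq t_{1}$. The following statements hold with or without
conditioning on the times and sites of the rings after $t_{1}$.

(i) If $p_{t_{1}}\leq e^{-\beta_{1}(H-E_{1})}$, then
$P(H\geq E_{1}+y)\leq2^{M}e^{-\beta_{1}y}$ at time $t$.

(ii) If $\min H=0$ and $p_{t_{1}}$ is the Gibbs distribution at $\beta_{1}$, then
$p_{t}\geq e^{-\beta(t)H}/Z(\beta_{1})$.
\end{theorem}

\subsection{Equilibrium above a size-dependent temperature}

Put $\kappa=4(4dJ+\TA\ln4)$. Consider a time $t\geq0$ at which
$T=T(t)\geq\kappa M/\ell$. We compare $\sigma^{\pm}$ with the stationary process
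$\widetilde{\sigma}^{\pm}$ at this temperature.

At temperature $T$, a ring at $x$ sets $\sigma_{x}$ to the sign of $h_{x}$,
whatever the neighbors are, with probability at least $\frac12e^{-4dJ\beta}$. In a
unit of time, all initial conditions therefore coalesce with probability at least
\[
\left(\tfrac14e^{-4dJ\beta}\right)^{M}\geq e^{-\kappa\beta M/4}\geq r^{1/4}.
\]
Here we used $1-e^{-1}>\frac12$ and $\beta\TA\geq1$.

Let $\tau=\lceil r^{-1/3}\rceil$. Start an auxiliary process at the constant
temperature $T$ from $\sigma^{\pm}(t-\tau)$. By time $t$, it has merged with
$\widetilde{\sigma}^{\pm}$, except with probability at most $\exp(-r^{-1/12})$.
During this interval, $\ln\beta$ changes by at most $r\tau/T$. Since
$|z\phi'(z)|\leq1$, each ring separates the auxiliary process from $\sigma^{\pm}$
with probability at most $r\tau/T$. There are $M\tau$ rings on average, so the total
probability of separation is at most $Mr\tau^{2}/T\leq r\tau^{2}\ell/\kappa$. For
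small $r$, the two errors add up to less than $r^{1/4}$.

For lower temperatures, we apply this result at the time when $T=\kappa M/\ell$, and
then use Theorem \ref{T_Cooling}(i) with $E_{1}=\min H$. This gives the second part
of the following theorem.

\begin{theorem}
\label{T_Tracking}Let $r$ be smaller than a constant that depends only on
$d,J,\TA$. For any fields and any cube with $\kappa M\leq\ell\TA$:

(i) If $\ell T\geq\kappa M$, then
$P(\sigma^{\pm}\neq\widetilde{\sigma}^{\pm})\leq r^{1/4}$.

(ii) At every $T\in[0,\TA]$, with $\Theta\equiv\max(\ell T,\kappa M)$,
\begin{equation}
P(H-\min H\geq y)\leq2^{M}e^{-\ell y/\Theta}+r^{1/4}. \label{EnergyTail}
\end{equation}
The same bound holds for the Gibbs distribution at $T$.
\end{theorem}

\subsection{Confinement of a droplet}

We now fix $h'$, take the cube $\Lambda_{R}$, and put
\[
h_{0}=u+v/\ell
\]
with $v\neq0$ fixed. We want the distribution at a temperature $T$ with
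$\ell T\rightarrow\theta$. In this subsection, constants may depend on $v$ and on
the fields in $\Lambda_{R}$ other than $h_{0}$.

The roles of $a$ and $b$ are symmetric, so we take $v>0$ and set $H(b)=0$. Then
$H(a)=2v/\ell$. The energies of all other configurations stay bounded away from
zero, and the barrier between $a$ and $b$ is $B+O(1/\ell)$. By
Eq.~(\ref{EnergyTail}), for any fixed $K$,
\begin{equation}
p_{t}(a)+p_{t}(b)\rightarrow1,\quad\mu(a)+\mu(b)\rightarrow1
\quad\text{uniformly for }\ell T(t)\leq K. \label{TwoStates}
\end{equation}

\emph{Before confinement.} Choose $\theta_{2}>\theta_{1}>\theta_{\ast}$. The
interval in which $\theta_{1}\leq\ell T(t)\leq\theta_{2}$ lasts for a time
$(\theta_{2}-\theta_{1})/(r\ell)$. The energy and the entropy of the cube are
bounded, so Eq.~(\ref{Balance}) bounds $\int T\,d_{\text{i}}S$ over this interval by
a constant. At some time $t_{1}$ in it, therefore,
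$d_{\text{i}}S/dt\leq C\ell^{2}r$.

Along an optimal path from $a$ to $b$, the weights in Eq.~(\ref{Generation}) are at
least $c\,r^{B/\theta_{1}}$. Using
$(f-f')\ln(f/f')\geq4(\sqrt{f}-\sqrt{f'})^{2}$ on each step of the path, we find
\[
\left(\sqrt{f(a)}-\sqrt{f(b)}\right)^{2}\leq C\ell^{2}r^{1-B/\theta_{1}}
\rightarrow0.
\]
Both $\mu(a)$ and $\mu(b)$ are bounded below. With Eq.~(\ref{TwoStates}), it follows
that $p_{t_{1}}$ is within $o(1)$ of the Gibbs distribution in total variation.

This distance cannot grow in the later evolution. Also,
$Z(\beta(t_{1}))\leq1+e^{-2v/\theta_{2}}+o(1)$. Theorem \ref{T_Cooling}(ii) now
gives, for all $t\geq t_{1}$,
\begin{equation}
p_{t}(b)\geq\phi(v/\theta_{2})-o(1),\qquad
p_{t}(a)\geq e^{-2v/(\ell T(t))}\phi(v/\theta_{2})-o(1). \label{TwoBounds}
\end{equation}
If $\theta\geq B$, we let $\theta_{2}\downarrow\theta$. The two lower bounds then
add up to one and determine both limits. (For $\theta=B=0$, the first bound alone
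tends to one.)

\emph{After confinement.} If $\theta<B$, choose $\theta_{3}\in(\theta,B)$, and let
$t_{3}$ be the time at which $\ell T=\theta_{3}$. Suppose the process is at $a$ at
time $t_{3}$. To reach $b$, it must have an energy of at least $H(a)+B-O(1/\ell)$
just after some ring. By Theorem \ref{T_Cooling}(i) with $E_{1}=H(a)$, this has
probability at most $Cr^{B/\theta_{3}}$ for each ring. On average, at most $M\TA/r$
rings remain. Since $B>\theta_{3}$, the probability of reaching $b$ at any time
during the rest of the cooling tends to zero. At temperature $T$, we thus have
\[
\phi(v/\theta_{2})-o(1)\leq p(b)\leq1-p_{t_{3}}(a)+o(1)
\leq1-e^{-2v/\theta_{3}}\phi(v/\theta_{2})+o(1).
\]
As $\theta_{2}\downarrow B$ and $\theta_{3}\uparrow B$, both ends tend to
$\phi(v/B)$. This proves the following theorem.

\begin{theorem}
\label{T_Droplet}Let $h_{0}=u+v/\ell$ with $v\neq0$, and let
$\ell T\rightarrow\theta\in[0,\infty)$. For both processes $\sigma^{\pm}$ in
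$\Lambda_{R}$,
\[
p(b)\rightarrow\phi(v/\theta_{\ast}),\qquad
p(a)\rightarrow1-\phi(v/\theta_{\ast}).
\]
If $\theta_{\ast}=0$, then $\phi(v/\theta_{\ast})$ means $1$ for $v>0$ and $0$ for
$v<0$.
\end{theorem}

\section{Non-equilibrium Entropy of the Sample\label{S_Entropy}}

\subsection{From the cube to the sample}

We call a quantity \emph{negligible} if it vanishes faster than every power of
$1/\ell$, uniformly in $T$. By Eq.~(\ref{Tail}), the event $\kappa M>\ell\TA$ has
negligible probability. Outside this event, $M<\ell/5$, so that $\Lambda_{R}$ and
its boundary fit in the sample. We discard the event whenever we bound an entropy
per site. Since $u$ does not depend on $h_{0}$, any average can be written as
\begin{equation}
\ell\,\EE X=\EE'\int\rho(u+v/\ell)\,X\,dv, \label{Average}
\end{equation}
where $\EE'$ is the average over $h'$. We need two facts about the integrand.

First, fix $h'$ and $v\neq0$. We have $\sigma_{0}^{-}\leq\sigma_{0}^{+}$, and by
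Theorem \ref{T_Droplet} these two spins have the same limiting distribution. They
therefore agree with probability tending to one. From Eq.~(\ref{Sandwich}), we
obtain, uniformly in the fields outside $\Lambda_{R}$,
\begin{equation}
P(\sigma=\xi\text{ on }\partial D,\ \sigma=\sigma_{0}^{+}\text{ throughout }D)
\rightarrow1,\qquad
P(\sigma_{0}=1)\rightarrow\phi(v/\theta_{\ast}). \label{Local}
\end{equation}

Second, suppose that $\sigma_{0}$ differs from the sign of $v$. By
Eqs.~(\ref{Sandwich}) and (\ref{Splitting}), the energy of $\sigma^{-}$ (if $v>0$)
or of $\sigma^{+}$ (if $v<0$) is then at least $2|v|/\ell$ above its minimum.
Equation (\ref{EnergyTail}) gives
\begin{equation}
\sqrt{P(\sigma_{0}\neq\operatorname{sgn}v)}\leq G(v)+r^{1/8},\qquad
G(v)\equiv\min\left(1,2^{M/2}e^{-|v|/\Theta}\right), \label{Domination}
\end{equation}
and
\begin{equation}
\int G\,dv=\Theta(M\ln2+2)\leq3M\Theta. \label{GIntegral}
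\end{equation}

Below, $S(X)$ is the entropy of a random variable at given fields. The binary
entropy $\eta(q)=-q\ln q-(1-q)\ln(1-q)$ satisfies $\eta(q)\leq2\sqrt{q}$. We also
use the elementary integrals
\begin{equation}
\int\eta(\phi(v/\theta_{\ast}))\,dv=\frac{\pi^{2}}{6}\theta_{\ast},\qquad
\int\frac{2|v|\,dv}{1+e^{2|v|/\theta_{\ast}}}=\frac{\pi^{2}}{12}\theta_{\ast}^{2}.
\label{Integrals}
\end{equation}

\subsection{Upper bound}

Give the sites independent uniform labels $\lambda_{x}$, and include these in the
averages $\EE$ and $\EE'$. The chain rule, applied in the order of the labels, and
translation invariance give
\[
s=\EE\,S(\sigma_{0}\mid\sigma_{y}:\lambda_{y}<\lambda_{0}).
\]
If another site of $D$ has a smaller label than the origin, the conditional entropy
tends to zero by Eq.~(\ref{Local}). The opposite case has probability $1/|D|$. In
that case, the conditional entropy is at most $S(\sigma_{0})$, which tends to
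$\eta(\phi(v/\theta_{\ast}))$.

In both cases, it is at most $2G(v)+2r^{1/8}$, and the last term contributes
negligibly to $s$. For small $r$, we can replace $\Theta$ in $G$ by
$\max(\theta+1,\kappa M)$. This yields a fixed dominating function, which is
integrable because $\EE M^{2}<\infty$. Dominated convergence in
Eq.~(\ref{Average}) gives
\[
\limsup\ell s\leq\EE'\left[\frac{\rho(u)}{|D|}
\int\eta(\phi(v/\theta_{\ast}))\,dv\right]=\frac{\pi^{2}}{6}\nu[\theta_{\ast}].
\]
Equation (\ref{GIntegral}) also gives $\ell s(T)\leq C(1+\ell T)$ for all $T$, once
$r$ is small.

\subsection{Lower bound}

We must show that different droplets carry independent information. Fix $K$ and
$L$. Let $R_{x},D_{x},u_{x}$ be the quantities of Sect.~\ref{S_Droplets} centered at
$x$. Call $x$ \emph{active} if $R_{x}\leq L$, if $|h_{x}-u_{x}|\leq K/\ell$, and if
$x$ has the smallest label in $D_{x}$. Let $\mathcal{A}$ be the set of active sites
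that have no other active site within distance $2L$ in the maximum norm.

For $x\in\mathcal{A}$, let $X_{x}$ be the central spin of the process $\sigma^{+}$
in the cube of radius $R_{x}$ around $x$. These cubes are disjoint, so the $X_{x}$
are independent at given fields and labels. Hence
\[
S(\sigma)\geq S(X)-S(X\mid\sigma)\geq
\sum_{x\in\mathcal{A}}[S(X_{x})-S(X_{x}\mid\sigma_{x})].
\]
Every term is non-negative, and by translation invariance
\begin{equation}
s\geq\EE\left[1_{\{0\in\mathcal{A}\}}
\big(S(X_{0})-S(X_{0}\mid\sigma_{0})\big)\right]. \label{Information}
\end{equation}

Fix $h'$, $v$ and the labels so that the origin is active. We claim that
$0\in\mathcal{A}$ for small $r$. By Eq.~(\ref{Splitting}), an active site $y$ within
distance $2L$ provides a set $D_{y}\subset\Lambda_{3L}$ whose total field lies
within $K/\ell$ of $J\mathbb{Z}$. At $h_{0}=u$, the total field of $D$ lies in
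$J\mathbb{Z}$. By Eq.~(\ref{Generic}), that of any other nonempty set does not.
There are finitely many subsets of $\Lambda_{3L}$, and $h_{0}\rightarrow u$. Thus
$D_{y}=D$ for small $r$, and the condition on the labels forces $y=0$.

By Eq.~(\ref{Local}), the integrand in Eq.~(\ref{Information}) then tends to
$\eta(\phi(v/\theta_{\ast}))$. Fatou's lemma gives
\[
\liminf\ell s\geq\EE'\left[1_{\{R\leq L\}}\frac{\rho(u)}{|D|}
\int_{-K}^{K}\eta(\phi(v/\theta_{\ast}))\,dv\right].
\]
As $K,L\rightarrow\infty$, this matches the upper bound.

The whole section applies also to the stationary processes at temperature $T$. For
them, the cubes have Gibbs distributions, and Eq.~(\ref{TwoStates}) gives Theorem
\ref{T_Droplet} directly, with $\theta$ in place of $\theta_{\ast}$. We have arrived
at the first half of the main result.

\begin{theorem}
\label{T_Entropy}Assume Eq.~(\ref{Decay}). If
$\ell T\rightarrow\theta\in[0,\infty)$, then
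\[
\ell s(T)\rightarrow\frac{\pi^{2}}{6}\nu[\max(\theta,B)],\qquad
\ell s_{\text{eq}}(T)\rightarrow\frac{\pi^{2}}{6}\nu_{0}\theta.
\]
For small $r$ and all $T\leq\TA$, both $\ell s$ and $\ell s_{\text{eq}}$ are at most
$C(1+\ell T)$.
\end{theorem}

\section{Energy Gap and the Role of Irreversibility\label{S_Irreversibility}}

We now bound $e$ from below, and then evaluate the right side of Eq.~(\ref{Area}).
The two results will agree, which leaves no room for $\Phi$.

\subsection{Lower bound on the energy}

Let $\sigma^{\text{g}}$ be the ground state of the sample. The difference
$H(\sigma)-H(\sigma^{\text{g}})$ is a sum over the connected components of the set
where $\sigma\neq\sigma^{\text{g}}$. Each term is the cost of flipping that
component alone, and is non-negative. We share this cost equally among the sites of
the component. Then $e$ is the mean share of the origin.

The state $\sigma^{\text{g}}$ lies between the two ground states of $\Lambda_{R}$.
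It therefore equals $\xi$ on $\partial D$ and $\operatorname{sgn}v$ on $D$. By
Eq.~(\ref{Local}), the component of the origin is exactly $D$ with probability
tending to $(1+e^{2|v|/\theta_{\ast}})^{-1}$. Its cost is then $2|v|/\ell$. Fatou's
lemma, with Eqs.~(\ref{Average}) and (\ref{Integrals}), gives
\begin{equation}
\liminf\ell^{2}e(T)\geq\frac{\pi^{2}}{12}\nu[\theta_{\ast}^{2}].
\label{EnergyLower}
\end{equation}

\subsection{Temperatures above the freezing range}

Our next task is to show that
\begin{equation}
\lim_{K\rightarrow\infty}\limsup_{r\rightarrow0}\;
\ell^{2}\int_{K/\ell}^{\TA}|s-s_{\text{eq}}|\,dT=0. \label{High}
\end{equation}
In this subsection, $\theta$ stands for $\ell T$ and ranges over $[K,\ell\TA]$. Let
$\widetilde{\sigma}$ be the stationary process of the sample at temperature $T$, and
let $q=P(\sigma_{0}\neq\widetilde{\sigma}_{0})$. Each of the configurations
$\sigma$ and $\widetilde{\sigma}$ is determined by the other together with the
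products $\sigma_{x}\widetilde{\sigma}_{x}$. Subadditivity of the entropy gives
\[
|s-s_{\text{eq}}|\leq\EE\eta(q)\leq2\EE\sqrt{q}.
\]
It therefore suffices to bound $\int\ell\,\EE\sqrt{q}\,d\theta$. By
Eq.~(\ref{Sandwich}) and Theorem \ref{T_Tracking}(i),
\begin{equation}
q\leq\Delta_{L}+2r^{1/4}\quad\text{whenever }\kappa|\Lambda_{L}|\leq\theta.
\label{Coupling}
\end{equation}
We distinguish three cases.

(a) $\theta\geq\ell^{1/10}$. We take the largest $L$ allowed in
Eq.~(\ref{Coupling}), which is of order $\theta^{1/d}$. By Eq.~(\ref{Decay}),
$\EE\sqrt{q}$ is negligible.

(b) $\theta<\ell^{1/10}$ and $\kappa M>\theta$. Here $\Theta=\kappa M$. Equation
(\ref{Domination}) holds for both $\sigma$ and $\widetilde{\sigma}$, so
$\sqrt{q}\leq2G+2r^{1/8}$. Up to a negligible term, the contribution of this case to
$\ell\,\EE\sqrt{q}$ is at most $6\rho_{0}\kappa\,\EE[M^{2};\kappa M>\theta]$. Its
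integral over $\theta\geq K$ is at most
$6\rho_{0}\kappa^{2}\,\EE[M^{3};\kappa M>K]$, which vanishes as
$K\rightarrow\infty$.

(c) $\theta<\ell^{1/10}$ and $\kappa M\leq\theta$. We use Eq.~(\ref{Coupling}) with
$L=R$. For a given boundary and a given value of $\sigma_{0}$, consider the
difference between the two lowest energies in $\Lambda_{L}$. Let $g_{L}$ be the
smallest of these four differences. It depends on $h'$ only. We have
\[
\Delta_{R}\leq2^{M}e^{-2|h_{0}-u|/T},\qquad
\Delta_{R}\leq2^{M+1}e^{-g_{R}/T}.
\]
The first bound follows from Eq.~(\ref{Splitting}). For the second, note that the
configurations other than $a$ and $b$ have total Gibbs probability at most
$2^{M}e^{-g_{R}/T}$, while the ratio $\mu(a)/\mu(b)$ is the same for both
boundaries.

Put $y=\ell^{-3/4}$. Then $y/T\geq\ell^{3/20}$, whereas $M\leq\ell^{1/10}/\kappa$.
Hence $\Delta_{R}$ is negligible unless both $|h_{0}-u|\leq y$ and $g_{R}\leq y$.
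Given $h'$, the first event has probability at most $2\rho_{0}y$.

For the second event, we use the isolation argument of Ref.~\cite{MVV}. The two
lowest configurations differ at some site $x\neq0$. The lowest energies with
$\sigma_{x}=1$ and with $\sigma_{x}=-1$ then differ by at most $y$. Given the other
fields, this confines $h_{x}$ to an interval of length $y$. Thus
$\PP(g_{L}\leq y)\leq4|\Lambda_{L}|\rho_{0}y$. We sum over the possible values $L$
of $R$, and find that the two events occur together with probability at most
$C\theta^{2}y^{2}\leq C\ell^{-13/10}$. The contribution of this case to
$\int\ell\,\EE\sqrt{q}\,d\theta$ is therefore $O(\ell^{-1/5})$.

This completes the proof of Eq.~(\ref{High}).

\subsection{The dissipation}

Let $\ell T\rightarrow\theta$ again, and multiply Eq.~(\ref{Area}) by $\ell^{2}$.
Theorem \ref{T_Entropy} and bounded convergence control the integrals up to
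$T'=K/\ell$. Equation (\ref{High}) controls the rest. We obtain
\[
\ell^{2}[e(T)+\Phi(T)]\rightarrow\frac{\pi^{2}}{6}\,
\nu\!\left[\theta\theta_{\ast}-\frac{\theta^{2}}{2}
+\frac{(\theta_{\ast}-\theta)^{2}}{2}\right]
=\frac{\pi^{2}}{12}\nu[\theta_{\ast}^{2}].
\]
By Eq.~(\ref{EnergyLower}), the energy alone accounts for this limit. Since
$\Phi\geq0$, it follows that $\ell^{2}e$ converges to it and that
$\ell^{2}\Phi\rightarrow0$. With Eq.~(\ref{Error}), we reach the main result.

\begin{theorem}
\label{T_Main}Assume Eq.~(\ref{Decay}), which holds for $d=2$ with any Gaussian
disorder, and for all $d$ when $4d(2d-1)J\rho_{0}<1$. Let $r\rightarrow0$ with
$n\geq\ell$ and $\ell T\rightarrow\theta\in[0,\infty)$. Then
\[
\ell s(T)\rightarrow\frac{\pi^{2}}{6}\nu[\max(\theta,B)],\qquad
\ell^{2}e(T)\rightarrow\frac{\pi^{2}}{12}\nu[\max(\theta,B)^{2}],\qquad
\ell^{2}\Phi(T)\rightarrow0,
\]
with $\nu$ given by Eq.~(\ref{Nu}). If $\theta>0$, then $\ell s_{\text{expt}}(T)$
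has the same limit as $\ell s(T)$.
\end{theorem}

\section{Consequences for the Residual Entropy\label{S_Consequences}}

\begin{enumerate}
\item[(A)] \emph{Residual entropy and energy gap.} At absolute zero,
\begin{equation}
s_{\text{R}}\sim\frac{\pi^{2}\nu_{1}}{6\ln(1/r)},\qquad
e(0)\sim\frac{\pi^{2}\nu_{2}}{12\ln^{2}(1/r)}. \label{Residual}
\end{equation}
Both coefficients are positive by Eq.~(\ref{Moments}), and Eq.~(\ref{Strong}) gives
the first one at strong disorder. The second relation proves the Huse--Fisher law
with $\zeta=2$ and supplies its prefactor. Eliminating $r$, we obtain
$s_{\text{R}}\sim\pi\nu_{1}\sqrt{e(0)/(3\nu_{2})}$. This is a quantitative form of
the link between the gap and the residual entropy proposed in Ref.~\cite{Guj-III}.

\item[(B)] \emph{Exactness of the calorimetric value.} The limiting entropy is
continuous at $\theta=0$, so that
\begin{equation}
\lim_{\theta\rightarrow0}\;\lim_{r\rightarrow0}\;
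\frac{s_{\text{expt}}(\theta/\ell)}{s_{\text{R}}}=1. \label{Equality}
\end{equation}
The outer limit is the extrapolation to absolute zero, and it cannot be dispensed
with. At any fixed $r$, downhill flips still occur at $T=0$. Hence $de/dT>0$ there,
and the integral in Eq.~(\ref{Clausius}) diverges logarithmically.

\item[(C)] \emph{No entropy reduction.} Theorem \ref{T_Main} allows any sequence
with $\ell T\rightarrow\theta$, so the convergence of $\ell s$ is uniform on bounded
intervals of $\theta$. The limit is continuous and never lies below the equilibrium
line. Its slope is at most the equilibrium slope. Thus no finite fraction of
$s_{\text{R}}$ is lost in a temperature interval of width $o(1/\ell)$ in the
freezing range. Continuity in a finite system would not by itself exclude such a
drop, because the interval could shrink as $N$ grows.

\item[(D)] \emph{Failure of a single fictive temperature.} Theorem \ref{T_Entropy}
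gives $\ell^{2}e_{\text{eq}}(\theta/\ell)\rightarrow\pi^{2}\nu_{0}\theta^{2}/12$.
The temperature $T_{\text{f}}$ defined by $e_{\text{eq}}(T_{\text{f}})=e(0)$
therefore satisfies $\ell T_{\text{f}}\rightarrow\sqrt{\nu_{2}/\nu_{0}}$, and
\[
\frac{s_{\text{eq}}(T_{\text{f}})}{s_{\text{R}}}\rightarrow
\frac{\sqrt{\nu_{0}\nu_{2}}}{\nu_{1}}>1.
\]
However slowly it is cooled, the sample does not acquire the entropy of the
equilibrium state with the same energy.

\item[(E)] \emph{Permanence.} Equation (\ref{Residual}) remains true if the dynamics
is continued at $T=0$ for any length of time. Updates at $T=0$ cannot raise the
energy, so Eq.~(\ref{EnergyTail}) and the upper bound on $e$ persist. For small $r$,
both $a$ and $b$ are absorbing when $B>0$, and the lower one is absorbing when
$B=0$. Theorem \ref{T_Droplet} therefore persists as well. These are the only
dynamical inputs to Sect.~\ref{S_Entropy} and Eq.~(\ref{EnergyLower}), apart from
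Eq.~(\ref{Sandwich}).
\end{enumerate}

\section{Conclusions}

The second law bounds the residual entropy by its calorimetric value, but takes the
positivity of that value from experiment. For the random-field Ising model under
Eq.~(\ref{Decay}), we have computed both quantities from the dynamics of the
interacting spins. They are positive and extensive, and they agree to leading order
in the slow-cooling limit; see Eqs.~(\ref{Residual}) and (\ref{Equality}). The
entropy resides in droplets, each of which freezes at the temperature $B/\ln(1/r)$
set by its own barrier. A droplet is in equilibrium until just before it freezes,
and keeps its entropy afterwards. This is why the ergodicity is lost while almost no
entropy is generated.

Equation (\ref{Bound}) holds for every system, whereas the equality has been proved
here for a class of models. The proof uses the ferromagnetic sign of the coupling
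and the decay of the boundary influence. It does not cover spin glasses, structural
glasses, or the ordered phase of the random-field model for $d\geq3$, and it gives
no rate for the convergence in Theorem \ref{T_Main}.

\begin{thebibliography}{99}

\bibitem{Guj-III}P.D. Gujrati, \textit{Non-equilibrium thermodynamics. III},
arXiv:1101.0429.

\bibitem{Mauro}J.C. Mauro, P.K. Gupta, and R.J. Loucks, J. Chem. Phys.
\textbf{126}, 184511 (2007).

\bibitem{Guj-later}P.D. Gujrati, arXiv:1304.5764; arXiv:1802.10047.

\bibitem{Bestul}A.B. Bestul and S.S. Chang, J. Chem. Phys. \textbf{43}, 4532
(1965).

\bibitem{LSG}S.A. Langer and J.P. Sethna, Phys. Rev. Lett. \textbf{61}, 570 (1988);
S.A. Langer, J.P. Sethna, and E.R. Grannan, Phys. Rev. B \textbf{41}, 2261 (1990).

\bibitem{Jackle}J. J\"{a}ckle, Physica B \textbf{127}, 79 (1984).

\bibitem{Johari}G.P. Johari and J. Khouri, J. Chem. Phys. \textbf{134}, 034515
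(2011).

\bibitem{Jabraoui}H. Jabraoui, S. Ouaskit, J. Richard, and J.-L. Garden,
arXiv:1907.09774.

\bibitem{LDS}S.A. Langer, A.T. Dorsey, and J.P. Sethna, Phys. Rev. B \textbf{40},
345 (1989).

\bibitem{Brey}J.J. Brey and A. Prados, Phys. Rev. B \textbf{43}, 8350 (1991).

\bibitem{HF}D.A. Huse and D.S. Fisher, Phys. Rev. Lett. \textbf{57}, 2203 (1986).

\bibitem{AHV}P.W. Anderson, B.I. Halperin, and C.M. Varma, Philos. Mag.
\textbf{25}, 1 (1972); W.A. Phillips, J. Low Temp. Phys. \textbf{7}, 351 (1972).

\bibitem{Sarjala}M. Sarjala, V. Pet\"{a}j\"{a}, and M. Alava,
arXiv:cond-mat/0511515.

\bibitem{Monthus}C. Monthus and P. Le Doussal, Eur. Phys. J. B \textbf{41}, 535
(2004).

\bibitem{Hajek}B. Hajek, Math. Oper. Res. \textbf{13}, 311 (1988).

\bibitem{HS}R. Holley and D. Stroock, Commun. Math. Phys. \textbf{115}, 553 (1988).

\bibitem{Catoni}O. Catoni, Ann. Probab. \textbf{20}, 1109 (1992).

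\bibitem{EEGP}A. El Alaoui, R. Eldan, R. Gheissari, and A. Piana, arXiv:2311.06171.

\bibitem{AHP}M. Aizenman, M. Harel, and R. Peled, J. Stat. Phys. \textbf{180}, 304
(2020); arXiv:1907.06459.

\bibitem{DX}J. Ding and J. Xia, Invent. Math. \textbf{224}, 999 (2021).

\bibitem{BM}J. van den Berg and C. Maes, Ann. Probab. \textbf{22}, 749 (1994).

\bibitem{MO}F. Martinelli and E. Olivieri, Commun. Math. Phys. \textbf{161}, 447
(1994).

\bibitem{MVV}K. Mulmuley, U.V. Vazirani, and V.V. Vazirani, Combinatorica
\textbf{7}, 105 (1987).

\end{thebibliography}
\end{document}
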